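\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zm}{\mathbb{Z}^{-}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}

\title{\sc On the right endpoint of critical\\ non-nearest neighbours contact processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:} The critical contact process on the integers is observed from its rightmost infected site. For nearest neighbours interaction, Cox, Durrett and Schinazi (1991) proved that this process has a unique invariant measure, and that it converges to that measure both from semi-infinite initial sets and from one site conditioned to survive. We prove these statements for every finite range interaction whose support has no gaps, symmetric or not, with convergence uniform over semi-infinite initial sets. We also show that the same measure is the limit of the invariant and the quasi-stationary measures as the infection rate tends to its critical value.

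\section{Introduction and main results}\label{Sintro}

Let $p$ be a probability distribution on $\Z$ with $p(0)=0$. The contact process with kernel $p$ and infection rate $\mu$ is the Markov process $\xi_t$ on the subsets of $\Z$ with transitions
\[
\begin{array}{lll}
\xi\to\xi\cup\{x\} & \mbox{at rate } \mu\sum_{y\in\xi}p(x-y), & x\notin\xi,\\[1mm]
\xi\to\xi\setminus\{x\} & \mbox{at rate } 1, & x\in\xi .
\end{array}
\]
Sites in $\xi_t$ are called infected; Liggett \cite{L99} is a general reference. We write $\xi^A_t$ for the process started from $A$, and $\xi^0_t$ when $A=\{0\}$. With $\Zm=\{0,-1,\dots\}$, let
\[
\tau=\inf\{t:\xi^0_t=\emptyset\},\qquad \theta(t)=\pr(\tau>t),\qquad r_t=\sup\xi^0_t,\qquad R_t=\sup\xi^{\Zm}_t .
\]
The critical value $\mu_c$ is the infimum of the rates for which $\pr(\tau=\infty)>0$.

For a nonempty set $A$ that is bounded above, let $\Phi(A)=A-\max A$. Let $\X$ be the collection of infinite subsets of $\Zm$ that contain the origin, with the product topology. For $A\in\X$, $\Phi(\xi^A_t)$ is a Markov process on $\X$, which is called the \textit{edge process}.

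For nearest neighbours interaction the long time behaviour of the edge process is known at every infection rate. Durrett \cite{D84} constructed an invariant measure for $\mu\geq\mu_c$, and Schonmann \cite{Sch} showed that there is none for $\mu<\mu_c$; both papers are written for oriented percolation. Uniqueness and convergence were proved by Galves and Presutti \cite{GP} for $\mu>\mu_c$, and by Cox, Durrett and Schinazi \cite{CDS} for $\mu=\mu_c$. The latter paper also shows that the invariant measure is the limit law of $\Phi(\xi^0_t)$ given $\tau>t$. For $\mu<\mu_c$ the edge process converges to a quasi-stationary law on finite sets, see Andjel, Ezanno, Groisman and Rolla \cite{AEGR}. Nearest neighbours processes with modified rates at the endpoints are treated by Andjel and Rolla \cite{AR} and by Terra \cite{Te}.

The nearest neighbours theory rests on the fact that two infection paths cannot cross without meeting, which gives $r_t=R_t$ whenever $\tau>t$. This identity fails as soon as the infection can jump over a site. The existence of invariant measures for more general growth models was studied by Andjel, Schinazi and Schonmann \cite{ASS}. For supercritical finite range processes, Mountford and Sweet \cite{MS} found a substitute for the identity: with positive probability, $r_t=R_t$ for all $t$. See also Andjel, Mountford, Pimentel and Valesin \cite{AMPV}. These last two papers rely on comparison with supercritical oriented percolation, which is unavailable at $\mu_c$. As far as we know, uniqueness and convergence at the critical value have remained open for every non-nearest neighbours kernel.

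We make two assumptions.
\begin{itemize}
\item[(A1)] There is $\kappa<\infty$ such that, for all $j\geq1$,
\[
\sum_{i>j}p(i)\leq\kappa\, p(j)\qquad\mbox{and}\qquad\sum_{i>j}p(-i)\leq\kappa\, p(-j).
\]
\item[(A2)] The critical process dies out, that is, $\theta(t)\to0$ when $\mu=\mu_c$.
\end{itemize}
For kernels of finite range, (A2) is a theorem of Bezuidenhout and Gray \cite{BGray}, extending Bezuidenhout and Grimmett \cite{BG}. For these kernels (A1) says exactly that the support of $p$, together with the origin, is an interval. Our results are therefore unconditional for all such kernels, in particular for the uniform kernel of any range. They also cover geometric, Poisson and Gaussian kernels, subject to (A2); continuity of the transition for long range kernels is the subject of \cite{BN}. Kernels with gaps in their support, or with polynomial tails, are not covered.

To state the main result, let $W_k(A)=\Phi(A)\cap[-k,0]$. For a measure $\nu$ on $\X$, let $\nu_k$ be its image under $W_k$. Total variation distance is denoted by $\|\cdot\|$. A probability measure $\pi$ on the subsets of $\Zm$ that contain the origin is \textit{quasi-stationary} if, when $\xi_0$ has law $\pi$, the law of $\Phi(\xi_t)$ given $\xi_t\neq\emptyset$ is $\pi$ for every $t$. Invariant measures of the edge process are a special case. Parts \textit{(i)--(iii)} below extend the three conclusions of \cite{CDS}, and part \textit{(iv)} gives continuity at $\mu_c$ from both sides.

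\begin{thm}\label{main}
Assume \textup{(A1)} and \textup{(A2)}, and let $\mu=\mu_c$. There is a probability measure $\nu$ on $\X$ with the following properties.

(i) For every $k\geq0$, $\displaystyle\sup_{A\in\X}\big\|\pr(W_k(\xi^A_t)\in\cdot\,)-\nu_k\big\|\to0$ as $t\to\infty$.

(ii) The measure $\nu$ is the unique invariant probability measure of the edge process.

(iii) For every finite nonempty $A$, the law of $\Phi(\xi^A_t)$ given $\xi^A_t\neq\emptyset$ converges weakly to $\nu$ as $t\to\infty$.

(iv) If $\mu_n\to\mu_c$ and $\pi_n$ is quasi-stationary at rate $\mu_n$, then $\pi_n$ converges weakly to $\nu$.
\end{thm}

The main step is a critical counterpart of the theorem of Mountford and Sweet. It says that the nearest neighbours identity is recovered at large times.

\begin{thm}\label{agree}
Assume \textup{(A1)} and \textup{(A2)}, and let $\mu=\mu_c$. For every $k\geq0$,
\[
\lim_{t\to\infty}\pr\Big(\xi^0_t\cap[R_t-k,\infty)=\xi^{\Zm}_t\cap[R_t-k,\infty)\ \Big|\ \tau>t\Big)=1 .
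\]
In particular, $\pr(r_t=R_t\mid\tau>t)\to1$.
\end{thm}

The reason for Theorem \ref{agree} is as follows. We single out one surviving path $\gamma$ from the origin, in such a way that adding an arrow out of $\gamma$ does not change it. At most one arrow out of $\gamma$ can be pivotal for $r_t$. This bounds, uniformly in $t$, the expected time that $\gamma$ spends next to points having descendants beyond $r_t$. If a path from $\Zm$ jumps over $\gamma$ and ends beyond $r_t$, then one of these points has in addition a long ancestral line that avoids $\xi^0$. At the critical value such a line is unlikely. Jumps of $\gamma$ over the other path are treated by reversing time.

The path $\gamma$ is in essence the first ancestor of Neuhauser \cite{N}. The use of a distinguished path to recognize where a configuration was modified comes from the gluing lemma of Duminil-Copin, Sidoravicius and Tassion \cite{DST} for percolation on slabs; see also \cite{NTW} and \cite{BS}. The additional ingredient here is the small factor supplied by the ancestral line. Theorem \ref{main} then follows by restarting the edge process at the extinction times of its rightmost site. This kind of coupling is familiar from the nearest neighbours case, see \cite{GP}, \cite{CDS} and \cite{Te}.

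Section \ref{Sprel} fixes notation for the graphical construction. Section \ref{Scross} contains the estimate on crossings, which holds at every infection rate. Section \ref{Ssurv} gives two lemmas on the critical survival probability. Theorems \ref{agree} and \ref{main} are proved in Sections \ref{Sagree} and \ref{Smain} respectively.

\section{Preliminaries}\label{Sprel}

Assumption (A1) is in force from now on. The letters $c$ and $C$ denote positive finite constants that depend only on $p$ and on any subscripts shown, and may change from line to line.

For each pair of sites $x,y$, place \textit{arrows} with tail $x$ and head $y$ at the times of a Poisson process on $\R$ of rate $\mu p(y-x)$. At each site, place \textit{recovery marks} at rate $1$. These processes are independent, and their collection is denoted by $\omega$. Almost surely no two marks occur at the same time.

A \textit{path} is a right continuous step function $\beta:[s,t]\to\Z$ that jumps only along arrows, from tail to head, and meets no recovery mark during $(s,t]$. We write $(x,s)\to(y,t)$ if there is a path with $\beta(s)=x$ and $\beta(t)=y$. Notation such as $(A,s)\to(B,t)$ means that this holds for some $x\in A$ and $y\in B$. All the processes are realized together by $\xi^A_t=\{y:(A,0)\to(y,t)\}$. In particular $\xi^{A\cup B}_t=\xi^A_t\cup\xi^B_t$, a property called additivity.

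Reversing time and the direction of all arrows gives the graphical construction for the kernel $p(-\,\cdot)$. This kernel satisfies (A1) with the same $\kappa$ and, by reflection, has the same survival probability $\theta$. Hence
\begin{equation}\label{dual}
\pr\big((\Z,s-t)\to(x,s)\big)=\theta(t).
\end{equation}

By (A1) the tails of $p$ decay geometrically, so $\sum_jp(j)e^{b|j|}<\infty$ for some $b>0$. The expected number of time-ordered chains of arrows from $0$ to $x$ during $[0,t]$ is $\sum_n(\mu t)^np^{*n}(x)/n!$. Therefore, for $\mu\leq\mu_c+1$,
\begin{equation}\label{speed}
\pr\big(x\in\xi^0_s\mbox{ for some }s\leq t\big)\leq e^{Ct-b|x|}.
\end{equation}
It follows that $\E R_t^+<\infty$, and that only finitely many sites of $\Zm$ have descendants in a given half line $[-n,\infty)$ by time $t$.

Different infection rates can be coupled by thinning the arrows. In this coupling, for fixed $t$, $n$ and finite $A$, the sets $\xi^A_t$ and $\xi^{\Zm}_t\cap[-n,\infty)$ are almost surely constant for $\mu$ in a neighbourhood of $\mu_c$. All statements of continuity in $\mu$ below follow from this and dominated convergence.

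Finally, we use the Mecke formula \cite[Theorem 4.1]{LP} in the following form. For nonnegative measurable $g$,
\begin{equation}\label{mecke}
\E\sum_{\mbox{\scriptsize arrows }e\in\omega}g(e,\omega-e)=\sum_{x,y}\mu p(y-x)\int\E\, g\big((x,y,s),\omega\big)\,ds ,
\end{equation}
where $(x,y,s)$ is the arrow from $x$ to $y$ at time $s$, and $\omega-e$ is $\omega$ with $e$ deleted.

\section{Crossings of paths}\label{Scross}

In this section $\mu>0$ is arbitrary. Our aim is the following inequality.

\begin{prop}\label{cross}
For all $0<\delta\leq a$,
\[
\pr(\tau>a+\delta,\ r_a\neq R_a)\leq\kappa\,\theta(a)\big[2\theta(\delta)+\mu\delta\,\theta(a-\delta)\big].
\]
\end{prop}

It will be deduced from one lemma, applied once in each direction of time. The setting of the lemma is as follows. Fix nonempty sets $A,D\subset\Z$, times $0<a\leq T$, and a function $f:\Z\to\Z$. Suppose that $A$ is finite or that $f$ is bounded. Define
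\begin{gather*}
\Gamma=\{(x,s):0\leq s\leq T,\ (x,s)\to(D,T)\},\qquad S=\{x\in A:(x,0)\in\Gamma\},\\
F=\max\{f(y):y\in\xi^A_a\}.
\end{gather*}
We work on the event $\{S\neq\emptyset\}$, on which the maximum is attained.

\begin{definition}
The \textit{distinguished path} $\gamma:[0,T]\to\Z$ starts at the first element of $S$ in a fixed enumeration of $A$. It remains at its current site $x$ until the first time $s$ such that $(x,s)\notin\Gamma$. At that time there is necessarily an arrow from $x$ whose head is in $\Gamma$, and $\gamma$ follows this arrow.
\end{definition}

Thus $\gamma$ is a path from $(A,0)$ to $(D,T)$. It has the following stability property:
\begin{equation}\label{stable}
\begin{array}{c}
\mbox{adding an arrow with tail $\gamma(s)$, at a time $s\in(0,T)$ that carries}\\
\mbox{no other mark, changes none of $\Gamma$, $S$ and $\gamma$.}
\end{array}
\end{equation}
Indeed, a path to $(D,T)$ that uses the new arrow can follow $\gamma$ from time $s$ instead. So $\Gamma$ and $S$ are unchanged. The path $\gamma$ uses an arrow only when it would otherwise leave $\Gamma$, so it is unchanged too.

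\begin{definition}
A point $(z,s)$ with $0<s<a$ is \textit{improving} if $(z,s)\to(y,a)$ for some $y$ with $f(y)>F$. An arrow $(v,z,s)$ is a \textit{leak} if $(z,s)$ is improving and $\gamma(s)$ lies strictly between $v$ and $z$. The leak has \textit{depth} $\delta$ if also $(\Z,s-\delta)\to(v,s)$.
\end{definition}

\begin{lem}\label{leak}
Let $\Lambda\subset\{S\neq\emptyset\}$ be an event determined by $S$, and let $0<\delta\leq a$. Let $N$ be the number of leaks of depth $\delta$, and let $N'$ be the number of leaks at times $s\leq\delta$. Then
\begin{align}
\E(N;\Lambda)&\leq\kappa\,\theta(\delta)\,\pr(\Lambda,\ F>\inf f),\label{leak1}\\
\E(N';\Lambda)&\leq\kappa\mu\delta\,\theta(a-\delta)\,\pr(\Lambda).\label{leak2}
\end{align}
\end{lem}

\begin{proof}
Let $J(z,s)$ be the event that $(z,s)$ is improving. We first prove that
\begin{equation}\label{one}
\E\bigg(\int_0^a\sum_z\mu p(z-\gamma(s))\,1_{J(z,s)}\,ds\ ;\ \Lambda\bigg)\leq\pr(\Lambda,\ F>\inf f).
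\end{equation}
Call an arrow $e\in\omega$ \textit{special} if, in the realization $\omega-e$, the event $\Lambda$ occurs, the tail of $e$ lies on $\gamma$, and the head of $e$ is improving. By (\ref{mecke}), the left side of (\ref{one}) is the expected number of special arrows.

Let $e$ be special. By (\ref{stable}), $\Lambda$ occurs for $\omega$ and $\gamma(\omega)=\gamma(\omega-e)$. In particular $\gamma(\omega)$ does not use $e$. Moreover $F(\omega)>F(\omega-e)\geq\inf f$. It therefore suffices to show that there is at most one special arrow.

Suppose that $e_1$ and $e_2$ are special, and occur at times $s_1<s_2$. Take a path in $\omega$ from $(A,0)$ to a point $(y,a)$ with $f(y)=F(\omega)$. This path uses $e_2$, since $F(\omega-e_2)<F(\omega)$. Replace its part before time $s_2$ by $\gamma$. The result is a path from $(A,0)$ to $(y,a)$ that does not use $e_1$, which contradicts $F(\omega-e_1)<F(\omega)$. This proves (\ref{one}).

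Next we separate the marks used by $\xi^A$ from the others. Let $\omega_1$ and $\omega_2$ be independent graphical constructions, and build $\xi^A$ from $\omega_1$. Define $\omega$ by taking the recovery marks at $(x,s)$, and the arrows with tail $x$ at time $s$, from $\omega_1$ if $s>0$ and $x\in\xi^A_{s-}$, and from $\omega_2$ otherwise. This choice is predictable, so the marks of $\omega$ have the prescribed constant intensities. Hence $\omega$ is again a graphical construction.

The paths from $(A,0)$ are the same in $\omega$ and in $\omega_1$. Thus $S$, $\gamma$, $F$ and the set $\K=\{(x,s):s\geq0,\ x\in\xi^A_s\}$ are functions of $\omega_1$. The paths that avoid $\K$ are the same in $\omega$ and in $\omega_2$.

Any path that ends at a point $(y,a)$ with $f(y)>F$ avoids $\K$, because $y\notin\xi^A_a$. This has two consequences. First, given $\omega_1$, the event $J(z,s)$ is determined by the marks of $\omega_2$ after time $s$, and
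\begin{equation}\label{future}
\pr(J(z,s)\mid\omega_1)\leq\theta(a-s).
\end{equation}
Second, every leak $(v,z,s)$ is an arrow of $\omega_2$, and if it has depth $\delta$ then $(\Z,s-\delta)\to(v,s)$ in $\omega_2$. This last event depends only on the marks of $\omega_2$ before time $s$, and has probability $\theta(\delta)$ by (\ref{dual}).

For $z\neq\gamma(s)$, assumption (A1) gives
\[
\sum_{v:\ \gamma(s)\mbox{ \scriptsize is strictly between }v\mbox{ \scriptsize and }z}p(z-v)\ \leq\ \kappa\,p(z-\gamma(s)).
\]
Applying (\ref{mecke}) to $\omega_2$, we conclude that on $\Lambda$,
\begin{align*}
\E(N\mid\omega_1)&\leq\kappa\,\theta(\delta)\int_0^a\sum_z\mu p(z-\gamma(s))\,\pr(J(z,s)\mid\omega_1)\,ds,\\
\E(N'\mid\omega_1)&\leq\kappa\int_0^\delta\sum_z\mu p(z-\gamma(s))\,\pr(J(z,s)\mid\omega_1)\,ds .
\end{align*}
The first line and (\ref{one}) give (\ref{leak1}). The second line and (\ref{future}) give (\ref{leak2}).
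\end{proof}

\begin{proof}[Proof of Proposition \ref{cross}]
We use two instances of the setting above.

In the \textit{forward instance} we take $A=\{0\}$, $D=\Z$, $T=a+\delta$ and $f(x)=x$. Then $F=r_a$, and we take $\Lambda=\{S\neq\emptyset\}=\{\tau>a+\delta\}$. Let $\gamma$ be the distinguished path.

The \textit{backward instance at} $y\in\Z$ is defined for the graphical construction reversed by $s\mapsto a-s$. We take $A=[y,\infty)$, $D=\Zm$, $T=a$, and let $f$ be the indicator of the origin. Then $S=\xi^{\Zm}_a\cap[y,\infty)$, and we take $\Lambda=\{S=\{y\}\}=\{R_a=y\}$. On this event $F=1$ if $r_a=y$, and $F=0$ otherwise. Let $\gamma'$ be the distinguished path of the backward instance at $y=R_a$, read in the original direction of time. It is a path from $(\Zm,0)$ to $(R_a,a)$.

Suppose now that $\tau>a+\delta$ and $r_a<R_a$. No point of $\gamma'$ can be reached from $(0,0)$, so $\gamma$ and $\gamma'$ never meet. Also $\gamma'(0)<0=\gamma(0)$, whereas $\gamma'(a)>r_a\geq\gamma(a)$. Hence at some time $s\in(0,a)$ one of the two paths jumps over the other.

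If $\gamma'$ jumps over $\gamma$, the head of the arrow used is connected to $(R_a,a)$, and $R_a>r_a$. So this arrow is a leak of the forward instance. Either $s\leq\delta$, or the earlier part of $\gamma'$ shows that the leak has depth $\delta$. By Lemma \ref{leak}, this case has probability at most
\[
\kappa\,\theta(a+\delta)\big[\theta(\delta)+\mu\delta\,\theta(a-\delta)\big].
\]

If $\gamma$ jumps over $\gamma'$, consider the reversal of the arrow used. In reversed time its head is connected to the origin along $\gamma$, while $F=0$. So it is a leak of the backward instance at $R_a$. It has depth $\delta$, because $\gamma$ continues until time $a+\delta\geq s+\delta$. By (\ref{leak1}), this case has probability at most
\[
\sum_y\kappa\,\theta(\delta)\,\pr(R_a=y,\ r_a=y)\leq\kappa\,\theta(\delta)\,\theta(a).
\]
The proposition follows by adding the two bounds.
\end{proof}

\section{Estimates for the survival probability}\label{Ssurv}

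Here $\mu=\mu_c$. The first lemma consists of standard first moment bounds, whose proofs we include because $p$ may be asymmetric or of infinite range.

\begin{lem}\label{lower}
For all $t\geq1$, $\theta(t)\geq c\,t^{-1/2}$ and $\E R_t\geq-Ct$.
\end{lem}

\begin{proof}
Fix $m\geq1$ and $t>0$, and partition $\Z$ into the blocks $[im,(i+1)m)$. Let $B_{m,t}$ be the number of blocks that meet $\xi_t^{[0,m)}$. We claim that
\begin{equation}\label{block}
\E B_{m,t}\geq1 .
\end{equation}
At any infection rate, additivity and the Markov property give $\E B_{m,nt}\leq(\E B_{m,t})^n$. If (\ref{block}) failed, by continuity it would also fail at some $\mu>\mu_c$. The process would then die out at that rate, which is impossible.

By (\ref{dual}) and the independence of the time intervals $[0,t]$ and $[t,2t]$, we have $\pr(x\in\xi^0_{2t})\leq\theta(t)^2$. Take $m=1$ in (\ref{block}), and use (\ref{speed}) for $|x|>Lt$, where $L$ is a large constant. This gives
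\[
1\leq\E|\xi^0_{2t}|\leq(2Lt+1)\theta(t)^2+\tfrac12,\qquad t\geq1,
\]
which proves the first bound.

For the second bound take $m=\lceil Lt\rceil$. Let $Y$ be the number of sites outside $[-m,2m)$ that $\xi^{[0,m)}$ infects by time $t$. By (\ref{speed}) we can choose $L$ so that $\E Y\leq1/8$ for all $t\geq1$. Let $V$ be the event that some path from time $0$ to time $t$ stays in $[-m,2m)$. Then $B_{m,t}\leq3\cdot1_V+4Y$, so that $\pr(V)\geq1/6$ by (\ref{block}). The translates of $V$ to the intervals $[-3(i+1)m,-3im)$, $i\geq0$, are independent. Hence $\pr(R_t<-3jm)\leq(5/6)^j$ for all $j\geq1$, and the second bound follows.
\end{proof}

The second lemma is a ratio limit theorem.

\begin{lem}\label{ratio}
Assume \textup{(A2)}. For every $h>0$, $\theta(t+h)/\theta(t)\to1$ as $t\to\infty$.
\end{lem}

\begin{proof}
The process $\xi^0$ is a non-explosive Markov chain on the finite subsets of $\Z$, with total jump rate $q(A)\leq(1+\mu)|A|$. Let $N_t$ be its number of jumps during $[0,t]$, and put
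\[
Q_t=\int_0^tq(\xi^0_s)\,ds,\qquad Z_t=\frac{N_t-Q_t}{t}.
\]
Write $\pr_t$ and $\E_t$ for probability and expectation given $\tau>t$.

Let $h\in\R$ and $t>|h|$. If all rates are multiplied by $1+h/t$, the probability of survival to time $t$ becomes $\theta(t+h)$. On $[0,t]$, the density of the new law with respect to the old one is $(1+h/t)^{N_t}e^{-hQ_t/t}$. Therefore
\begin{equation}\label{tilt}
\frac{\theta(t+h)}{\theta(t)}=\E_t\exp(h_tZ_t-\epsilon_tQ_t),
\end{equation}
where, for fixed $h$, we have $h_t=t\log(1+h/t)\to h$ and $\epsilon_t=h/t-\log(1+h/t)=O(t^{-2})$.

We show that
\begin{equation}\label{Qsmall}
\E_tQ_t=o(t^2).
\end{equation}
By (\ref{speed}) we can fix $L$ such that the number of sites outside $[-Lt,Lt]$ infected by time $t$ has bounded mean. By Lemma \ref{lower}, its mean under $\pr_t$ is $O(t^{1/2})$. Now fix $u>0$. For $u\leq s\leq t$, the number of sites of $\xi^0_s$ in $[-Lt,Lt]$ is at most
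\[
K_s=\big|\{x\in[-Lt,Lt]:(\Z,s-u)\to(x,s)\}\big| .
\]
We have $\E K_s\leq(2Lt+1)\theta(u)$. By (\ref{speed}) in reversed time, the event associated with $x$ is determined by the marks within distance $n$ of $x$, up to probability $C_ue^{-bn}$. So the covariances of these events are summable, and $\mathrm{Var}\,K_s\leq C_ut$. The Cauchy--Schwarz inequality and Lemma \ref{lower} give
\[
\E_tK_s\leq\E K_s+\big(\mathrm{Var}\,K_s/\theta(t)\big)^{1/2}\leq(2Lt+1)\theta(u)+C_ut^{3/4}.
\]
The times $s\leq u$ contribute at most $C_ut$ to $\E_tQ_t$. Hence $\limsup_t t^{-2}\E_tQ_t\leq2L(1+\mu)\theta(u)$. Letting $u\to\infty$ and using (A2) proves (\ref{Qsmall}).

Thus $\epsilon_tQ_t\to0$ in $\pr_t$-probability, for every fixed $h$. By the Markov property and monotonicity, $\theta(t)\geq\theta(t-n)\theta(n)$. Taking $h=-n$ in (\ref{tilt}), we obtain for every $\eta>0$
\[
e^{n\eta}\limsup_{t\to\infty}\pr_t(Z_t\leq-\eta)\leq\frac1{\theta(n)}\leq Cn^{1/2}.
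\]
Since $n\geq1$ is arbitrary, $\pr_t(Z_t\leq-\eta)\to0$. For $h>0$, (\ref{tilt}) now gives $\liminf_t\theta(t+h)/\theta(t)\geq e^{-h\eta}$. As $\eta$ is arbitrary and $\theta$ is nonincreasing, the lemma is proved.
\end{proof}

\section{Proof of Theorem \ref{agree}}\label{Sagree}

Let $G_k(a)$ be the event that $\tau>a$ and that $\xi^0_a$ and $\xi^{\Zm}_a$ differ on $[R_a-k,\infty)$. We have to prove that, at $\mu=\mu_c$,
\begin{equation}\label{Gsmall}
\pr(G_k(a))=o(\theta(a))\qquad\mbox{as }a\to\infty .
\end{equation}

\begin{proof}[Proof of (\ref{Gsmall})]
On $G_k(a)$, let $x$ be the largest site of $\xi^{\Zm}_a\setminus\xi^0_a$, so that $R_a-k\leq x\leq R_a$. Consider the event that during $(a,a+1]$ there is no arrow from $(-\infty,R_a]$ into $[x,\infty)$, there is a recovery mark at every site of $(x,R_a]$, and there is none at $x$. The forbidden arrows have total rate at most $\mu(k+1+\sum_{j>0}jp(j))$. So this event has conditional probability at least some $c_k>0$, given the past.

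On this event $R_{a+1}=x$ and $x\notin\xi^0_{a+1}$, so that $r_{a+1}\neq R_{a+1}$. We split according to whether $\tau\leq a+1+\delta$, and apply Proposition \ref{cross} at time $a+1$. For $0<\delta\leq a+1$ this gives
\begin{equation}\label{Gbound}
c_k\pr(G_k(a))\leq\theta(a)-\theta(a+1+\delta)+\kappa\,\theta(a)\big[2\theta(\delta)+\mu\delta\,\theta(a+1-\delta)\big].
\end{equation}
By Lemma \ref{ratio} and (A2), $\limsup_a\pr(G_k(a))/\theta(a)\leq2\kappa\theta(\delta)/c_k$ for each fixed $\delta$. Letting $\delta\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Smain}

All four parts rest on one coupling inequality. Define
\[
\Delta_k(t)=\sup_{A,B\in\X}\big\|\pr(W_k(\xi^A_t)\in\cdot\,)-\pr(W_k(\xi^B_t)\in\cdot\,)\big\|,\qquad
\varepsilon_k(t)=\frac{2\int_0^t\pr(G_k(a))\,da}{\int_0^t\theta(a)\,da}.
\]
By the Markov property, the law of $W_k(\xi^A_{t+u})$ is a mixture of the laws of $W_k(\xi^B_t)$, $B\in\X$. In particular $\Delta_k$ is nonincreasing. At $\mu=\mu_c$, Lemma \ref{lower} gives $\int_0^\infty\theta(a)\,da=\infty$, and so (\ref{Gsmall}) implies
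\begin{equation}\label{epszero}
\varepsilon_k(t)\to0\qquad\mbox{as }t\to\infty .
\end{equation}

\begin{lem}\label{couple}
At every infection rate, $\Delta_k(t)\leq\varepsilon_k(t)$ for all $t>0$. Moreover, for every nonempty $A$ that is bounded above and every collection $H$ of subsets of $[-k,0]$,
\begin{equation}\label{finite}
\big|\pr(\xi^A_t\neq\emptyset,\ W_k(\xi^A_t)\in H)-\pr(W_k(\xi^{\Zm}_t)\in H)\big|\leq\varepsilon_k(t)+\pr(\xi^A_t=\emptyset).
\end{equation}
\end{lem}

\begin{proof}
Let $\omega^{(1)},\omega^{(2)},\dots$ be independent graphical constructions, and let $\tau_i$ be the extinction time of $\xi^0$ in $\omega^{(i)}$. Put $\sigma_0=0$ and $\sigma_i=\tau_1+\dots+\tau_i$. For $A\in\X$, define a process $\eta^A$ by $\eta^A_0=A$ and the following rule. If $\sigma_{i-1}<\infty$ and $\eta^A_{\sigma_{i-1}}=B$, then
\[
\eta^A_{\sigma_{i-1}+a}=\Phi\big(\xi^B_a(\omega^{(i)})\big)\qquad\mbox{for all finite }a\in[0,\tau_i].
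\]
By the strong Markov property and translation invariance, $\eta^A$ is a version of the edge process started from $A$. The times $\sigma_i$ do not depend on $A$.

Call a time $s=\sigma_{i-1}+a$, with $0\leq a<\tau_i$, \textit{bad} if $G_k(a)$ occurs in $\omega^{(i)}$. For every $B\in\X$ we have $\xi^0_a\subset\xi^B_a\subset\xi^{\Zm}_a$. Hence $W_k(\eta^A_s)$ is the same for all $A\in\X$ unless $s$ is bad. Let $n(t)$ be the expected number of $i\geq1$ with $\sigma_{i-1}\leq t$. Since $\sigma_{i-1}$ is independent of $\omega^{(i)}$,
\[
t\,\Delta_k(t)\leq\int_0^t\Delta_k(s)\,ds\leq\int_0^t\pr(s\mbox{ is bad})\,ds\leq n(t)\int_0^t\pr(G_k(a))\,da .
\]
On the other hand, $\sum_i1_{\{\sigma_{i-1}\leq t\}}\min(\tau_i,t)\leq2t$. Taking expectations gives $n(t)\int_0^t\theta(a)\,da\leq2t$, and the first assertion follows.

For infinite $A$, (\ref{finite}) is a consequence of the first assertion. For finite $A$, apply the first assertion to $A_n=A\cup(-\infty,-n]$. Almost surely $\sup\xi^{(-\infty,-n]}_t\to-\infty$. So on $\{\xi^A_t\neq\emptyset\}$ we have $W_k(\xi^{A_n}_t)=W_k(\xi^A_t)$ for all large $n$, and (\ref{finite}) follows by letting $n\to\infty$.
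\end{proof}

From here on $\mu=\mu_c$, unless another rate is specified.

\begin{proof}[Proof of (i)]
For $A,B\in\X$ and $u\geq0$, the laws of $W_k(\xi^A_t)$ and $W_k(\xi^B_{t+u})$ are within distance $\Delta_k(t)$ of each other. By Lemma \ref{couple} and (\ref{epszero}), these laws converge to a limit $\nu_k$ that does not depend on the initial set, and
\begin{equation}\label{rate}
\sup_{A\in\X}\big\|\pr(W_k(\xi^A_t)\in\cdot\,)-\nu_k\big\|\leq\varepsilon_k(t).
\end{equation}
The measures $\nu_k$ are consistent. They are therefore the marginals of a probability measure $\nu$ on the subsets of $\Zm$ that contain the origin.

It remains to prove that $\nu(\X)=1$. As in \cite{D84}, this follows from the lower bound on $\E R_t$. Fix $n\geq1$. For integers $j\geq0$, let $D_j$ be the distance from $R_j$ to the $(n+1)$-st largest site of $\xi^{\Zm}_j$. Let $E_j$ be the event that during $(j,j+1]$ each of the $n$ largest sites of $\xi^{\Zm}_j$ has a recovery mark and is the tail of no arrow. Given the past, $E_j$ has probability $c_n=(e^{-\mu}(1-e^{-1}))^n$.

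Start two processes at time $j$, from the half lines $(-\infty,R_j]$ and $(-\infty,R_j-D_j]$. Let $Y_j$ and $Y_j'$ be the positive parts of the displacements of their right endpoints at time $j+1$. Both have the law of $R_1^+$, and
\[
R_{j+1}\leq R_j+Y_j+Y_j'-D_j1_{E_j}.
\]
Summing over $j<N$ and using Lemma \ref{lower}, we get
\[
c_n\sum_{j<N}\E D_j\leq2N\,\E R_1^+-\E R_N\leq CN .
\]
By (\ref{rate}) and Markov's inequality, for $k\geq1$,
\[
\nu\big(B:|B\cap[-k,0]|\leq n\big)=\lim_{N\to\infty}\frac1N\sum_{j<N}\pr(D_j>k)\leq\frac{C}{c_nk}.
\]
Letting $k\to\infty$ shows that $\nu$ gives no mass to sets with at most $n$ elements. Since $n$ is arbitrary, $\nu(\X)=1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix $k$, $u>0$ and a collection $H$ of subsets of $[-k,0]$, and let $g(A)=\pr(W_k(\xi^A_u)\in H)$. If $B\in\X$ agrees with $A\in\X$ on $[-n,0]$, then
\[
\xi^{A\cap[-n,0]}_u\subset\xi^B_u\subset\xi^{A\cap[-n,0]}_u\cup\xi^{(-\infty,-n)}_u .
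\]
As $n\to\infty$, the set on the left increases to the nonempty set $\xi^A_u$, while $\sup\xi^{(-\infty,-n)}_u\to-\infty$. Hence $g$ is continuous on $\X$. By \textit{(i)}, $\Phi(\xi^{\Zm}_t)$ converges weakly to $\nu$ on $\X$. Therefore
\[
\int g\,d\nu=\lim_{t\to\infty}\E\,g\big(\Phi(\xi^{\Zm}_t)\big)=\lim_{t\to\infty}\pr\big(W_k(\xi^{\Zm}_{t+u})\in H\big)=\nu_k(H).
\]
Thus $\nu$ is invariant. Integrating (\ref{rate}) against any invariant probability measure on $\X$ shows that its marginals are the $\nu_k$, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\tau^A$ be the extinction time of $\xi^A$, and fix $u>0$. By additivity, $\tau^A$ is the largest of the extinction times of the sites of $A$. So, by Lemma \ref{ratio},
\[
\pr(\tau^A\leq t\mid\tau^A>t-u)\leq|A|\,\frac{\theta(t-u)-\theta(t)}{\theta(t-u)}\longrightarrow0\qquad\mbox{as }t\to\infty .
\]
Condition on $\tau^A>t-u$, and apply (\ref{finite}) to the initial set $\xi^A_{t-u}$ over a time interval of length $u$. Together with (\ref{rate}) and the last display, this gives
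\[
\limsup_{t\to\infty}\big|\pr(W_k(\xi^A_t)\in H\mid\tau^A>t)-\nu_k(H)\big|\leq2\varepsilon_k(u).
\]
The right side tends to $0$ as $u\to\infty$, by (\ref{epszero}).
\end{proof}

\begin{proof}[Proof of (iv)]
A superscript $n$ will refer to the rate $\mu_n$. By quasi-stationarity, the process started from $\pi_n$ survives to time $t$ with probability $e^{-\beta_nt}$, for some $\beta_n\geq0$. Since the initial set contains the origin, $e^{-\beta_nt}\geq\theta^n(t)$. By continuity in $\mu$, $\limsup_n\beta_n\leq-t^{-1}\log\theta(t)$ for every $t$. Lemma \ref{lower} then gives $\beta_n\to0$.

Integrating (\ref{finite}) against $\pi_n$, we obtain for every $u>0$
\[
\big|e^{-\beta_nu}\,\pi_n(B:W_k(B)\in H)-\pr^n(W_k(\xi^{\Zm}_u)\in H)\big|\leq\varepsilon^n_k(u)+1-e^{-\beta_nu}.
\]
For fixed $u$, both $\varepsilon_k(u)$ and the law of $W_k(\xi^{\Zm}_u)$ are continuous in $\mu$ at $\mu_c$. Using (\ref{rate}), we conclude that
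\[
\limsup_{n\to\infty}\big|\pi_n(B:W_k(B)\in H)-\nu_k(H)\big|\leq2\varepsilon_k(u).
\]
Letting $u\to\infty$ completes the proof.
\end{proof}

\begin{remark}
The proof of \textit{(i)} is quantitative. Bound $\pr(G_k(a))$ by $1$ for $a\leq2t^{1/4}$ and by (\ref{Gbound}) for larger $a$. Since $\int_0^\infty[\theta(a)-\theta(a+1+\delta)]\,da\leq1+\delta$ and $\int_0^t\theta(a)\,da\geq c\,t^{1/2}$, we get
\[
\varepsilon_k(t)\leq C_k\big[t^{-1/4}+\theta(\delta)+\delta\,\theta(t^{1/4})\big],\qquad1\leq\delta\leq t^{1/4}.
\]
Any polynomial upper bound on $\theta$ thus gives a polynomial rate in (\ref{rate}). For nearest neighbours interaction $\kappa=0$, and (\ref{Gbound}) with $\delta=1$ gives $\varepsilon_k(t)\leq C_kt^{-1/2}$ directly.
\end{remark}

\end{document}
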